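# Imaginary powers: the coherent Euclidean geometries of compositional data with zeros

Claude

*Autonomous unpublished manuscript*

**Abstract.** Logratios are exactly subcompositionally coherent but are undefined at zeros. Power transformations such as chiPower accept zeros but are only approximately coherent. It is shown here that, for distances, coherence and zeros can be had together, and the ways of having both are classified.

Consider a Euclidean distance on the closed simplex that is scale invariant, coherent, unaffected by relabelling or splitting the parts, and stable under small changes, including a small proportion of zeros. Every such distance is an essentially unique mixture of two ingredients: *imaginary* powers of the parts, with exponents summing to zero, and powers of the correlation between zero patterns. One member of the class has an elementary formula, satisfies all of Aitchison's criteria as well as distributional equivalence, and tends to the logratio distance.

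The classification also gives the exact cost of admitting zeros. At least $J(J-1)$ variables are needed for $J$ parts. The influence of zeros and the loss of isometry obey a sharp inequality, with equality for a single imaginary power. Finally, every uniformly quasi-coherent geometry is equivalent to an exactly coherent one.

## 1 Introduction

A composition records the relative sizes of a set of parts. The parts observed are nearly always a selection from a larger set, so conclusions about them should not depend on which others were measured. This is subcompositional coherence, or coherence for short, and it led Aitchison (1986) to work with logratios.

For distances, Aitchison (1992) required scale, perturbation and permutation invariance, together with subcompositional dominance. He presented the logratio distance as the simplest solution, while noting that it is not the only one. Correspondence analysis contributes a further principle, distributional equivalence (Benzécri 1973), which Greenacre and Lewi (2009) brought into logratio analysis.

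Zeros are the standing obstacle. They can be replaced, but the results depend on the replacement (Lubbe et al. 2021). Alternatively, some of the principles can be given up (Stewart 2017). Greenacre (2011) and Greenacre et al. (2023) argue that being close to coherence is enough. On this basis Greenacre (2024) proposes the chiPower transformation, a relative of the power transformation of Tsagris et al. (2011), and checks its coherence and its isometry with the logratio geometry on each data set.

Most recently, Faugeras (2026) obtains coherent variables for data with zeros by mapping ratios from $[0,\infty]$ onto $[0,1]$. Euclidean distances on pairwise ratios compressed in this way are not perturbation invariant, since a large perturbation pushes every ratio to an end of the scale.

This leaves open whether any principle has to be given up and, if none does, what the possible geometries are. The present paper answers both questions for Euclidean geometries, which are the ones that support principal coordinates, Ward clustering and Procrustes analysis. The main result, Theorem 1, is a complete classification with zeros included. It yields an explicit geometry satisfying all the principles above, and sharp limits on what any competitor can achieve.

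The mathematics has several antecedents. Von Neumann and Schoenberg (1941) described the translation-invariant Euclidean distances on a line. For strictly positive data, the classification is related to Kallenberg's (1973) representation of exchangeable increments and to Solecki's (2014) description of unitary representations of groups of measurable functions. For binary data, Gower and Legendre (1986) determined which of the usual coefficients are Euclidean, and Schrijver (2005) decomposed the permutation-invariant kernels on a cube of fixed dimension. The proof below treats values and zero patterns jointly, by combining the spectral theorem with the biased Fourier expansion on the cube (O'Donnell 2014). To my knowledge the resulting classification is new.

## 2 Material and Methods

### 2.1 Compositions and the logratio geometry

A $J$-part composition is a nonzero vector $x=(x_1,\dots,x_J)$ of non-negative numbers. It will be identified with the step function on $[0,1)$ that equals $x_j$ on the $j$-th of $J$ equal intervals. Let $\mathcal X$ be the set of these functions, over all $J$, and let "ave" denote the average over parts. Products and powers are taken part by part.

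For positive $x$ and $y$, put $u_{jk}=\log\{x_jy_k/(x_ky_j)\}$. The logratio distance, with equal part weights, is given by

$$d_{\rm LR}^2(x,y)={\rm Var}\,\log(x/y)=\frac1{2J^2}\sum_{j,k}u_{jk}^2 .\tag{1}$$

### 2.2 The principles

A *geometry* assigns, for every $J$, a finite pseudo-metric $d$ to the $J$-part compositions, zeros included. It is called *admissible* if it has the following properties.

- **(P1) Scale invariance.** $d(ax,y)=d(x,y)$ for all scalars $a>0$.
- **(P2) Coherence.** $d(cx,cy)=d(x,y)$ for all strictly positive vectors $c$.
- **(P3) Relabelling and splitting.** The distance is unchanged by permuting the parts, or by splitting every part into the same number of equal pieces.
- **(P4) Euclidean property.** Every finite set of compositions embeds isometrically in a Euclidean space.
- **(P5) Stability.** For each $x$:
  - (a) $d(x,cx)\to0$ as $c\to(1,\dots,1)$, with $J$ fixed;
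  - (b) $d(x,y)\to0$ as the length of the set where the step functions $x$ and $y$ differ tends to zero.

Splitting in (P3) is the simplest case of distributional equivalence. With (P1), it makes $d$ well defined on $\mathcal X$.

Property (P2) has two readings. If $x$ and $y$ are samples, that is, rows of a data matrix, it is Aitchison's perturbation invariance. If they are columns, it is exact coherence of the geometry of the parts, the property measured by Greenacre (2011, 2024).

To see the second reading, note that a coherent distance between two parts must equal its value in their two-part subcomposition. This value is unchanged when both columns are multiplied by the same positive vector. Conversely, re-closing a subcomposition multiplies all its columns by one positive vector (rows of zeros are left as they are). All the results below therefore apply both to samples and to parts.

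### 2.3 The problem of data zeros

Two restrictions follow at once from admitting zeros.

First, the distance is bounded on positive compositions. Let $h$ be the indicator of $[0,\frac12)$. If $c>0$ equals 1 on this interval, then $ch=h$, so $d(c,h)=d(1,h)$ and $d(1,c)\le2d(1,h)$. Every positive composition is the product of two such functions, one for each half of $[0,1)$. Hence

$$d(x,y)\le4\,d(1,h)\qquad\text{for all positive }x,y.\tag{2}$$

In particular, the logratio distance itself has no coherent extension to zeros.

Second, the distance cannot be continuous at the boundary of the simplex unless it vanishes on positive compositions. Indeed, for $c=(1,\delta,\dots,\delta)$ with $\delta\to0$, both $cx$ and $cy$ approach the same vertex, while their distance stays fixed.

Property (P5b) takes the place of this continuity. It says that a few zeros among many parts have little effect, whatever values they replace. Without it, one could simply declare any two different zero patterns to be maximally distant.

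### 2.4 Imaginary powers

For real $\beta$, put $x_j^{i\beta}=\exp(i\beta\log x_j)$ if $x_j>0$, and $0^{i\beta}=0$. The Box–Cox expression $(x_j^{i\beta}-1)/(i\beta)$ tends to $\log x_j$ as $\beta\to0$, just as it does for a real power. The difference is that rescaling $x_j$ merely rotates $x_j^{i\beta}$ in the complex plane.

Let $p_x$ be the proportion of parts that are positive in $x$, and $p_{xy}$ the proportion positive in both $x$ and $y$. Define

$$C_{xy}(\beta)=\frac{{\rm ave}(x^{i\beta}y^{-i\beta})}{\sqrt{p_xp_y}},\qquad
\rho_{xy}=\frac{p_{xy}-p_xp_y}{\sqrt{p_x(1-p_x)p_y(1-p_y)}} .\tag{3}$$

Thus $\rho_{xy}$ is the correlation between the zero patterns. It is set to 0 if $p_x$ or $p_y$ is 1, and $\rho_{xy}^0=1$ always.

Let $\Theta$ be the set of pairs $\theta=(\boldsymbol\beta,k)$. Here $k\ge0$ is an integer, and $\boldsymbol\beta=(\beta_1\le\dots\le\beta_N)$ is a list of nonzero reals with sum zero, that is, the coefficients of a log-contrast. The empty list is allowed, and $\theta_0=(\emptyset,0)$. Write $-\theta$ for the result of changing the signs of the $\beta_l$ and reordering. The basic kernels are

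$$g_\theta(x,y)=\rho_{xy}^{\,k}\prod_{l=1}^NC_{xy}(\beta_l).\tag{4}$$

They satisfy $|g_\theta|\le1$.

A *spectral family* consists of finite complex Borel measures $M_{pq}$ on $\Theta$, indexed by rational $p,q\in(0,1]$, with two properties.

- **(M1)** For every Borel set $E$, the array $(M_{pq}(E))_{p,q}$ is Hermitian positive semidefinite, and $M_{pq}(-E)=\overline{M_{pq}(E)}$. The measure $M_{11}$ gives no mass to $\{k\ge1\}$.
- **(M2)** For every $p$, $\;M_{pp}(\Theta)+M_{qq}(\Theta)-2M_{pq}(\Theta)\to0$ as $q\to p$.

## 3 Results

### 3.1 Classification of the admissible geometries

**Theorem 1.** *A geometry $d$ is admissible if and only if, for some spectral family,*

$$d^2(x,y)=K(x,x)+K(y,y)-2K(x,y),\qquad K(x,y)=\int_\Theta g_\theta(x,y)\,M_{p_xp_y}(d\theta).\tag{5}$$

*The geometry determines every $M_{pq}$ uniquely, apart from its atom at $\theta_0$.*

The proof is in Appendix 1. The atom at $\theta_0$ contributes a distance that depends only on $p_x$ and $p_y$.

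No functional form was assumed, yet the data can enter only through the quantities (3). The only freedom lies in how the kernels (4) are mixed, and in how the mixture varies with the proportion of zeros. Since (3) consists of averages, the formula also serves for rational part weights, and it then obeys distributional equivalence in full.

For positive $x$ and $y$, let $V_1,V_2,\dots$ be the values of $\log(x/y)$ at independently and uniformly chosen parts. Then (5) becomes

$$d^2(x,y)=2\int\Big\{1-{\rm E}\cos\Big(\sum_{l=1}^N\beta_lV_l\Big)\Big\}\,M_{11}(d\theta).\tag{6}$$

So log-contrasts are unavoidable, but they have to be read as angles.

**Corollary 2.** *Suppose an admissible geometry does not vanish on the positive compositions. Then any Euclidean representation of the positive $J$-part compositions needs at least $J(J-1)$ real coordinates. This bound is attained.*

For $J\ge3$, therefore, no transformation with one real variable per part can give such a geometry. This corollary and the remaining theorems are proved in Appendix 2.

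### 3.2 A geometry satisfying all of Aitchison's criteria

Give the parts positive weights $w_j$, and put

$$W_x=\sum_{j:\,x_j>0}w_j,\qquad S(\beta)=\sum_jw_jx_j^{i\beta}y_j^{-i\beta}.$$

For a finite measure $\gamma$ on $\mathbb R\setminus\{0\}$, define

$$D_\gamma^2(x,y)=\int\Big\{W_x+W_y-\frac{2|S(\beta)|^2}{\sqrt{W_xW_y}}\Big\}\,\gamma(d\beta).\tag{7}$$

For a power $\lambda>0$, one choice of $\gamma$ removes the complex numbers and the logarithms altogether:

$$D_\lambda^2(x,y)=\frac1{\lambda^2}\Big\{W_x+W_y-\frac2{\sqrt{W_xW_y}}\sum_{j,k}w_jw_k(1-Q_{jk}^2)\Big\},
\qquad Q_{jk}=\frac{(x_jy_k)^\lambda-(x_ky_j)^\lambda}{(x_jy_k)^\lambda+(x_ky_j)^\lambda}.\tag{8}$$

The sum runs over the parts that are positive in both compositions. For $\lambda=1$ and $\lambda=\frac12$, $Q_{jk}$ is Yule's (1912) coefficient of association and of colligation, respectively.

**Theorem 3.** *For $w_j=1/J$, every $D_\gamma$ is admissible. For arbitrary positive weights, $D_\lambda$ has the following properties.*

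1. *It is a Euclidean metric on the closed simplex, invariant under scaling, perturbation and permutation of the weighted parts.*
2. *It is subcompositionally dominant: deleting parts, while the others keep their weights, never increases it.*
3. *It is unchanged when proportional parts are merged and their weights added, or when a part that is zero in both compositions is deleted.*
4. *Suppose $x$ and $y$ have the same zeros and $|u_{jk}|\le R$ on their positive parts. Put $D_{\rm LR}^2=\sum_{j,k}w_jw_ku_{jk}^2/(2W_x)$, summed over those parts. Then*
$$(1-\lambda^2R^2/12)\,D_{\rm LR}\le D_\lambda(x,y)\le D_{\rm LR}.$$
5. *Suppose $\sum_jw_j=1$ and the zeros of $x$ have total weight $\zeta$. If $\tilde x$ results from replacing them by any positive values, then $D_\lambda^2(x,\tilde x)\le2\zeta/\lambda^2$.*

With unit weights, items 1 and 2 are the criteria of Aitchison (1992), now met on the whole closed simplex.

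Applied to the columns of a data matrix, $D_\lambda$ gives distances between parts that are identical in every subcomposition. The Procrustes measure of coherence of Greenacre (2024) is then exactly 1, for every $\lambda$ and however many zeros there are.

### 3.3 The optimal balance between zeros and isometry

Items 4 and 5 pull the power in opposite directions. Theorem 1 makes it possible to find the best compromise among all admissible geometries.

Call $d$ *calibrated* if $d^2(1,e^{tv})/t^2\to{\rm Var}(v)$ as $t\to0$, for every real step function $v$. This means that $d$ agrees with the logratio distance for small differences. Its *loss of isometry* in the direction $v$ is

$$\Delta(v)=\lim_{t\to0}\frac{d_{\rm LR}^2(1,e^{tv})-d^2(1,e^{tv})}{t^4}.$$

Now let $x$ have a proportion $\zeta$ of zeros, and let $\tilde x$ be any positive replacement. By (P2) and (P3), $d(x,\tilde x)$ depends only on $\zeta$. The *influence of zeros* is

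$$Z=\liminf_{\zeta\to0}\;d^2(x,\tilde x)/\zeta .$$

**Theorem 4.** *Let $d$ be admissible and calibrated, and let $v$ be non-constant. Then $Z$ and $\Delta(v)$ lie in $(0,\infty]$, and*

$$Z\cdot\Delta(v)\ \ge\ \frac1{24}\,{\rm E}(V-V')^4,\tag{9}$$

*where $V$ and $V'$ are the values of $v$ at two independently and uniformly chosen parts.*

*Equality holds, for every $v$, for the geometry $D_\gamma$ in which $\gamma$ has mass $1/(2\beta^2)$ at a single point $\beta$. Conversely, equality for one $v$ implies that, on positive compositions,*

$$d^2(x,y)=\frac{1-|{\rm ave}\,(x/y)^{i\beta}|^2}{\beta^2},\qquad\beta=Z^{-1/2}.$$

In this sense the best possible geometry comes from a Box–Cox transformation with a single imaginary exponent.

That geometry is periodic in the logratios, so it does not separate all compositions. Spreading $\gamma$ over a short interval around $\beta$ gives true metrics that come arbitrarily close to the bound. The elementary metric $D_\lambda$ has $Z=2/\lambda^2$, and its product $Z\Delta(v)$ is exactly four times the bound.

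### 3.4 Quasi-coherence

It might be hoped that relaxing (P2) would open up essentially different geometries. This is not so if the relaxation is to hold for all data.

**Theorem 5.** *Suppose $d$ satisfies (P1) and (P3)–(P5). Suppose also that $d(cx,cy)\le L\,d(x,y)$ for a constant $L$, all $x,y\in\mathcal X$ and all positive $c$. Then there is a geometry $\bar d$ of the form (5) with $d/L\le\bar d\le Ld$.*

## 4 Conclusion

Exact coherence is compatible with data zeros, and Theorem 1 lists all the stable Euclidean geometries that combine the two. Among them, (8) meets the requirements of both the logratio and the correspondence analysis traditions, without replacing any data.

The costs are unavoidable. Distances must be bounded, a zero cannot be the limit of small positive values, and one variable per part is not enough. Transformations such as chiPower remain useful when continuity at zero or a part-by-part interpretation matters more than exactness. Their good behaviour on particular data sets is consistent with Theorem 5, whose hypothesis concerns all data.

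The results here are theoretical, and no empirical comparison is claimed. Dominance has been proved for the family (7), but the spectral families for which it holds have not been characterized in general.

## Appendix 1: proof of Theorem 1

Three standard results are used.

- A symmetric function $d^2$ vanishing on the diagonal is a squared Hilbert-space distance if and only if $\sum a_ra_sd^2(x_r,x_s)\le0$ whenever $\sum a_r=0$ (Schoenberg 1938).
- Every strongly continuous unitary representation of $\mathbb R^n$ has the form $\int e^{i\langle b,t\rangle}P(db)$, for a projection-valued measure $P$ (Stone's theorem).
- A bounded, tight sequence of measures on a Polish space has a weakly convergent subsequence (Prokhorov's theorem).

For any positive semidefinite family of measures and any bounded Borel function $f$, the Cauchy–Schwarz inequality gives

$$\Big|\int f\,dM_{pq}\Big|^2\le M_{qq}(\Theta)\int|f|^2\,dM_{pp},\qquad |M_{pq}|\le\tfrac12(M_{pp}+M_{qq}).\tag{10}$$

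### Sufficiency

Assume (M1). Both quantities in (3) are inner products of a function of $x$ with the same function of $y$. By the Schur product theorem, $g_\theta$ is a positive semidefinite kernel.

For finitely many values of $p$, the densities of the $M_{pq}$ with respect to $\sum_pM_{pp}$ form an almost everywhere positive semidefinite matrix. A second application of Schur's theorem shows that $K$ is positive semidefinite. It is real because $g_{-\theta}=\overline{g_\theta}$. This proves (P4).

Property (P1) holds because $\sum_l\beta_l=0$. Properties (P2) and (P3) are clear from (3), and (P5a) follows by dominated convergence.

It remains to show that, *given (M1), property (P5b) is equivalent to (M2)*. Let $y\to x$ as in (P5b), and write $p=p_x$ and $q=p_y$. Then $q\to p$ and $C_{xy}(\beta)\to1$, and also $\rho_{xy}\to1$ if $p<1$. Hence $g_\theta(x,y)\to1$ for $M_{pp}$-almost every $\theta$.

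Either (P5b) or (M2) keeps $K(y,y)=M_{qq}(\Theta)$ bounded. Applying (10) with $f=1-g_\theta$ then gives $K(x,y)-M_{pq}(\Theta)\to0$. Thus $d^2(x,y)$ and the expression in (M2) differ by a quantity tending to zero. Every approach $q\to p$ arises in this way, by taking indicators of nested intervals. The equivalence follows.

### Necessity

**Step 1: an invariant origin.** Let $\Gamma$ be the group of maps of $\mathcal X$ generated by multiplications by positive step functions and by permutations of the intervals of equal partitions. It acts by isometries of $d$.

By (P4), there is a map $F$ of $\mathcal X$ into a real Hilbert space $H$, with $\|F(x)-F(y)\|=d(x,y)$, whose image has dense affine hull. The action of $\Gamma$ extends uniquely to an action on $H$ by affine isometries.

The orbit of $F(1)$ is bounded, by (2). The centre of the smallest ball containing this orbit is unique, so it is fixed by $\Gamma$. Take it as the origin. Then $\Gamma$ acts orthogonally, and $\|F(x)\|=R_{p_x}$ depends only on $p_x$.

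Put

$$G(x)=\frac{F(x)}{1+R_{p_x}},\qquad G(0)=0,\qquad K^\circ(x,y)=\langle G(x),G(y)\rangle .$$

The map $\xi\mapsto\xi/(1+\|\xi\|)$ is continuous and commutes with orthogonal maps. So $G$ is bounded, equivariant and scale invariant, and it has both continuity properties in (P5).

It suffices to represent $K^\circ$ by a family satisfying (M1). Multiplying that family by $(1+R_p)(1+R_q)$ gives (5), and (M2) then follows from the equivalence just proved.

**Step 2: resampling the parts.** Fix $x,y\in\mathcal X$, with $p=p_x$ and $q=p_y$. Take independent uniform points $\omega_1,\dots,\omega_n$ in $[0,1)$. Form the $n$-part vectors $X=(x(\omega_l))_l$ and $Y=(y(\omega_l))_l$, and set

$$K_n(x,y)={\rm E}\,K^\circ(X,Y).$$

Let $n$ run through the factorials. By the law of large numbers, a common permutation of the parts makes $(X,Y)$ agree with $(x,y)$ outside a set whose length tends to zero in probability. By (P3), (P5b) and bounded convergence,

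$$K_n(x,y)\to K^\circ(x,y).\tag{11}$$

**Step 3: an exact expansion of $K_n$.** Complexify $H$. For $t\in\mathbb R^n$, let $U_t$ be the unitary operator induced by multiplication by the $n$-part vector $e^t$. By (P5a) this representation is strongly continuous, so $U_t=\int e^{i\langle b,t\rangle}P(db)$.

For $A\subset\{1,\dots,n\}$, put $\xi_A=G(1_A)$. This vector is fixed by $U_t$ when $t$ is constant, and also when $t$ vanishes on $A$. Therefore $P(\cdot)\xi_A$ is carried by the vectors $b$ with

$$\textstyle{\rm supp}\,b\subset A\quad\text{and}\quad\sum_lb_l=0 .$$

Let $A$ and $A'$ be the supports of $X$ and $Y$. Then $G(X)=U_{\log X}\xi_A$, with $\log X$ set to zero outside $A$, and similarly for $Y$. Splitting the spectral integral according to the support $B$ of $b$ gives

$$K^\circ(X,Y)=\sum_B\mathbf 1\{B\subset A\cap A'\}\int_{{\rm supp}\,b=B}\ \prod_{l\in B}(X_l/Y_l)^{ib_l}\,\langle P(db)\xi_A,\xi_{A'}\rangle .$$

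In the term indexed by $B$, the vectors $\xi_A$ and $\xi_{A'}$ may be replaced by $\xi_{A\cup B}$ and $\xi_{A'\cup B}$. These depend only on the draws outside $B$. Averaging over the draws in $B$ therefore produces the factor $\prod_{l\in B}\sqrt{pq}\,C_{xy}(b_l)$.

For the other draws, use the biased Fourier expansion

$$\xi_{A\cup B}=\sum_{T:\,T\cap B=\emptyset}\hat\xi_p(B,T)\,\chi^p_T(A),\qquad
\chi_T^p(A)=\prod_{l\in T}\frac{1_A(l)-p}{\sqrt{p(1-p)}} .$$

For $p=1$ only $T=\emptyset$ is retained, and the other coefficients are set to zero. The coefficients depend on $x$ only through $p$. By independence of the draws,

$${\rm E}\,\chi^p_T(A)\chi^q_{T'}(A')=\rho_{xy}^{|T|}\,\mathbf 1\{T=T'\}.$$

Writing $\eta_p(B,T)=p^{|B|/2}\hat\xi_p(B,T)$, it follows that

$$K_n(x,y)=\sum_{B\cap T=\emptyset}\rho_{xy}^{|T|}\int_{{\rm supp}\,b=B}\ \prod_{l\in B}C_{xy}(b_l)\,\langle P(db)\eta_p(B,T),\eta_q(B,T)\rangle .$$

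Send each pair $(b,T)$ to the point of $\Theta$ formed by the ordered nonzero entries of $b$ and by $k=|T|$. The result is

$$K_n(x,y)=\int g_\theta(x,y)\,M^n_{pq}(d\theta).\tag{12}$$

The family $M^n$ is positive semidefinite by construction, and $M^n_{11}$ is carried by $\{k=0\}$. Taking $y=x$ gives $M^n_{pp}(\Theta)=K_n(x,x)\le1$.

**Step 4: tightness.** Let $\bar\Theta$ be defined like $\Theta$, but with zero entries allowed in $\boldsymbol\beta$. Topologize it as a disjoint union, over $(N,k)$, of closed subsets of $\mathbb R^N$. Put $\beta^*=\max_l|\beta_l|$, with $\beta^*=0$ for the empty list. Sets on which $N+k$ and $\beta^*$ are bounded are relatively compact.

Fix $p$. Put $x=1_{[0,p)}$, $\mu_n=M^n_{pp}$ and $\kappa=K^\circ(x,x)$, so that $\mu_n(\Theta)\to\kappa$. The sequence $\mu_n$ will be shown to be tight. This is clear if $\kappa=0$, so assume $\kappa>0$.

*Bounding $N+k$.* Take $y=1_{[0,q)}$ with $q<p$, and put $a=q/p$. Then $C_{xy}(\beta)=\sqrt a$ and $0\le\rho_{xy}\le\sqrt a$. By (10) and (12), for any integer $m\ge1$,

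$$K_n(x,y)^2\le K_n(y,y)\int a^{N+k}\,d\mu_n\le K_n(y,y)\big\{\mu_n(\Theta)-(1-a^m)\,\mu_n(N+k\ge m)\big\}.$$

For $q$ close to $p$ we have $K^\circ(y,y)>0$. Letting $n\to\infty$ and then $m\to\infty$ gives

$$\lim_{m\to\infty}\limsup_n\mu_n(N+k\ge m)\le\kappa-\frac{K^\circ(x,y)^2}{K^\circ(y,y)} .$$

The right side tends to zero as $q\uparrow p$, by (P5b).

*Bounding $\beta^*$.* Let $y_t$ equal $e^t$ on $[0,p/2)$, $e^{-t}$ on $[p/2,p)$, and zero elsewhere. Then $g_\theta(x,y_t)=\prod_l\cos(\beta_lt)$ for $\mu_n$-almost every $\theta$. Hence

$$\mu_n(\Theta)-K_n(x,y_t)\ge\tfrac12\int\sin^2(\beta^*t)\,d\mu_n .$$

If $\beta^*\ge1/\delta$, the average of $\sin^2(\beta^*t)$ over $0\le t\le\delta$ is at least $\frac14$. So (11) and bounded convergence give

$$\limsup_n\mu_n(\beta^*\ge1/\delta)\le\frac8\delta\int_0^\delta\{\kappa-K^\circ(x,y_t)\}\,dt .$$

This tends to zero with $\delta$, by (P5a). Thus $\mu_n$ is tight on $\bar\Theta$.

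**Step 5: the limit.** By (10), each sequence $M^n_{pq}$ is bounded and tight in total variation. There are countably many pairs $(p,q)$, so along one subsequence they all converge weakly on $\bar\Theta$. The limit family is positive semidefinite. Since $g_\theta(x,y)$ is bounded and continuous in $\theta$, (11) and (12) show that this family represents $K^\circ$.

Zero entries of $\boldsymbol\beta$ are removed using the identity

$$C_{xy}(0)=\sqrt{pq}+\sqrt{(1-p)(1-q)}\;\rho_{xy}.$$

If there are $z$ such entries, their contribution is

$$C_{xy}(0)^z=\sum_{s=0}^z\binom zs f_s(p)f_s(q)\,\rho_{xy}^s,\qquad f_s(p)=p^{(z-s)/2}(1-p)^{s/2}.$$

Accordingly, delete these entries and move the mass from $k$ to $k+s$, with weight $\binom zs f_s(p)f_s(q)$. Each weight is a positive semidefinite kernel in $(p,q)$, and the weights sum to 1 when $p=q$. Moreover, $f_s(1)=0$ for $s\ge1$. The new family on $\Theta$ is therefore finite and positive semidefinite, and its $M_{11}$ is carried by $\{k=0\}$.

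Finally, replace $M_{pq}(E)$ by $\frac12\{M_{pq}(E)+\overline{M_{pq}(-E)}\}$. Since $K^\circ$ is real, the representation is unchanged, and (M1) now holds.

### Uniqueness

Two kernels representing the same $d$ differ by $f(p_x)+f(p_y)$ for some function $f$. Fix $p$ and $q$. Let $\nu$ be the difference of the two measures $M_{pq}$, with this constant subtracted at $\theta_0$. Then $\int g_\theta(x,y)\,d\nu=0$ whenever $p_x=p$ and $p_y=q$.

Fix a feasible overlap $p_{xy}=a>0$, which also fixes $\rho=\rho_{xy}$. Then $C_{xy}(\beta)=a\varphi(\beta)/\sqrt{pq}$, where $\varphi$ can be the characteristic function of any finitely supported distribution with rational probabilities.

The functions $\boldsymbol\beta\mapsto\prod_l\varphi(\beta_l)$ include the constant 1 and are closed under products and conjugation. A countable subfamily separates points. Indeed, for $\varphi(\beta)=1-\epsilon+\epsilon e^{i\beta t}$, the product is a polynomial in $\epsilon$ with linear coefficient $\sum_l(e^{i\beta_lt}-1)$. The values of this coefficient at rational $t$ determine the nonzero numbers $\beta_l$.

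By the monotone class theorem, these functions determine finite complex measures. Hence $\sum_k\rho^k\nu(E\times\{k\})=0$ for every Borel set $E$ of lists of a fixed length.

If $p,q<1$, varying $a$ gives a set of values of $\rho$ with a limit point in $(-1,1)$, so every coefficient vanishes. If $p$ or $q$ equals 1, only $k=0$ occurs, by (M1) and (10). In both cases $\nu=0$. ∎

## Appendix 2: proofs of the other results

### Proof of Corollary 2

On positive $J$-part compositions,

$$K(x,y)=\int e^{i\langle b,\,\log x-\log y\rangle}\,\Lambda(db).$$

Here $\Lambda$ is the image of $M_{11}$ under $b=\sum_l\beta_le_{j_l}$, where the $e_j$ are the coordinate vectors and the indices $j_l$ are independent and uniform.

Since the geometry does not vanish, the support of $M_{11}$ contains a list with $N\ge2$. Take $j_1=j$ and all the other indices equal to $j'\ne j$. This shows that the support of $\Lambda$ contains the $J(J-1)$ distinct nonzero points $\beta_1(e_j-e_{j'})$.

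Distinct characters are linearly independent. So the functions $b\mapsto e^{i\langle b,\log x\rangle}-1$, as $x$ varies, span at least $J(J-1)$ dimensions when restricted to these points. Being continuous, they also do so in $L^2(\Lambda)$. Their Gram matrix is that of the points $F(x)-F(1)$ in any Euclidean representation $F$, which proves the bound.

The bound is attained by the geometry $D_\gamma$ with $\gamma$ at a single point $\beta\ne0$. On positive compositions it is represented, up to a constant factor, by the real and imaginary parts of $(x_j/x_k)^{i\beta}$ for $j<k$. ∎

### Proof of Theorem 3

For $w_j=1/J$, formula (7) is (5) with $M_{pq}$ equal to $\sqrt{pq}$ times the image of $\gamma$ under $\beta\mapsto((-|\beta|,|\beta|),0)$. This is a spectral family.

For general weights, $D_\gamma$ is the distance in $L^2(\gamma;\mathbb C^{J\times J})$ between the matrix-valued functions

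$$\beta\mapsto\big(\sqrt{w_jw_k/W_x}\;x_j^{i\beta}x_k^{-i\beta}\big)_{j,k}.$$

Next, $|S(\beta)|^2=\sum w_jw_k\cos(\beta u_{jk})$, summed over the common positive parts. The Fourier transform of the logistic density gives

$$\int_{\mathbb R}\cos(bu)\,\frac{2b}{\sinh\pi b}\,db=1-\tanh^2(u/2).$$

Thus $2b/\sinh\pi b$ is a probability density, with second moment $\frac12$ and fourth moment 1. Let $\gamma$ be $\lambda^{-2}$ times the distribution of $\lambda b$. Since $Q_{jk}=\tanh(\lambda u_{jk}/2)$, formula (7) becomes (8).

*Items 1 and 3.* The invariances are visible in (7). The double sum in (8) is at most $W_xW_y$, with equality only if the supports agree and all $Q_{jk}=0$. So $D_\lambda(x,y)=0$ only if $x$ and $y$ are proportional.

*Item 2.* It is enough to show that the integrand in (7) is non-decreasing in each $w_j$. If part $j$ is zero in $x$ or $y$, then $S$ does not involve $w_j$ and the claim is clear. Otherwise $\partial|S|^2/\partial w_j\le2|S|$, and the derivative of the integrand is at least

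$$2-\frac{4|S|}{\sqrt{W_xW_y}}+\frac{|S|^2(W_x+W_y)}{(W_xW_y)^{3/2}}\ \ge\ 2\Big(1-\frac{|S|}{\sqrt{W_xW_y}}\Big)^2\ge0 .$$

*Item 4.* For equal supports,

$$D_\lambda^2=\frac{2}{\lambda^2W_x}\sum_{j,k}w_jw_k\tanh^2(\lambda u_{jk}/2).$$

Now use $1-z^2/3\le(\tanh z)/z\le1$.

*Item 5.* Here $|S(\beta)|=1-\zeta$, so

$$D_\gamma^2(x,\tilde x)=\gamma(\mathbb R)\{2-\zeta-2(1-\zeta)^{3/2}\}\le2\zeta\,\gamma(\mathbb R).\tag{13}$$

For $D_\lambda$ we have $\gamma(\mathbb R)=\lambda^{-2}$. ∎

### Proof of Theorem 4

Let $M$ be $M_{11}$ restricted to $\{N\ge2\}$, and put $r^2=\sum_l\beta_l^2$. Let $V_1,V_2,\dots$ be independent copies of $V$, with variance $\sigma^2$ and fourth cumulant $\kappa_4$. Note that $\kappa_4\ge-2\sigma^4$.

The variable $T=\sum_l\beta_lV_l$ has mean zero, and

$${\rm E}T^2=r^2\sigma^2,\qquad{\rm E}T^4=\kappa_4\sum_l\beta_l^4+3\sigma^4r^4 .$$

The ratios $(2-2\cos z)/z^2$ and $(z^2-2+2\cos z)/z^4$ are non-negative and are bounded above by their limits at zero, which are $1$ and $\frac1{12}$. Apply these bounds and Fatou's lemma in (6). Calibration is then seen to mean $\int r^2\,dM=1$, and

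$$\Delta(v)=\frac1{12}\int{\rm E}T^4\,dM>0.\tag{14}$$

Put $s=\sum_l\beta_l^4/r^4$, so that $1/N\le s<1$. Then

$$\frac{{\rm E}T^4}{r^4}-\frac{\kappa_4+6\sigma^4}N=\kappa_4\Big(s-\frac1N\Big)+\sigma^4\Big(3-\frac6N\Big)\ge\sigma^4\Big(3-\frac4N-2s\Big).\tag{15}$$

For $N=2$ and $N=3$, the condition $\sum_l\beta_l=0$ forces $s=\frac12$. Hence the left side of (15) is zero for $N=2$ and strictly positive for all $N\ge3$.

Next consider the influence of zeros. Put $q=1-\zeta$ and $x=1_{[0,q)}$, and take $\tilde x=1$. By (10),

$$2K(1,x)=2\int q^{N/2}\,dM_{1q}\le\int q^N\,dM_{11}+M_{qq}(\Theta).$$

Therefore $d^2(x,\tilde x)\ge\int(1-q^N)\,dM$. Fatou's lemma gives $Z\ge\int N\,dM>0$.

If $Z$ or $\Delta(v)$ is infinite, (9) is now clear. Otherwise, use (14), (15), the identity ${\rm E}(V-V')^4=2(\kappa_4+6\sigma^4)$ and the Cauchy–Schwarz inequality:

$$Z\Delta(v)\ \ge\ \frac{{\rm E}(V-V')^4}{24}\int N\,dM\int\frac{r^4}N\,dM\ \ge\ \frac{{\rm E}(V-V')^4}{24}\Big(\int r^2\,dM\Big)^2 .$$

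This is (9).

Equality forces $N=2$ almost everywhere, by (15). It also forces $r^2/N$ to be constant, and $Z=\int N\,dM$. So $M$ has mass $1/(2\beta^2)$ at a single list $(-\beta,\beta)$, and $Z=1/\beta^2$. Substitution in (6) gives the stated distance.

Conversely, $D_\gamma$ is calibrated when $\int\beta^2\,d\gamma=\frac12$. By (13) and (14), it then has

$$Z=2\gamma(\mathbb R),\qquad\Delta(v)=\tfrac1{12}\,{\rm E}(V-V')^4\int\beta^4\,d\gamma .$$

These expressions give equality in (9) for a point mass, and the factor four for $D_\lambda$. ∎

### Proof of Theorem 5

The averaging argument is that of Aharoni et al. (1985). The group $\Gamma$ of Appendix 1 has an abelian normal subgroup, the multiplications, with a locally finite quotient, the interval permutations. It is therefore amenable as a discrete group.

The hypothesis, applied to $c$ and to $1/c$, gives together with (P3)

$$d(x,y)/L\le d(\tau x,\tau y)\le L\,d(x,y)\qquad(\tau\in\Gamma).$$

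Let $\bar d^{\,2}(x,y)$ be the value of a right-invariant mean on the bounded function $\tau\mapsto d^2(\tau x,\tau y)$. Then $\bar d$ is $\Gamma$-invariant and lies between $d/L$ and $Ld$.

Averaging preserves scale invariance and Schoenberg's inequality, and (P5) follows from $\bar d\le Ld$. So $\bar d$ is admissible, and Theorem 1 applies. ∎
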